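\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\numberwithin{equation}{section}

\title{A short proof of the theorem on two nearly equal distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C10; Secondary 05C35}
\keywords{Separated point sets, nearly equal distances, two-distance sets,
Tur\'an's theorem}

\begin{document}

\begin{abstract}
Take $n$ points in $\R^d$ with mutual distances at least $1$, and two
intervals of length $c_dn^{1/d}$. How many pairs of the points can have
their distance in these intervals? For large $n$ the answer is a Tur\'an
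number. This was shown by Erd\H{o}s, Makai and Pach for $d\ne4,5$, and by
Frankl and Kupavskii for all $d\ge2$. We give a short proof that treats all
dimensions at once and quotes only Tur\'an's theorem.
\end{abstract}

\maketitle

\section{Introduction}

In 1946, Erd\H{o}s \cite{E46} asked how often one distance can be repeated
among $n$ points. Much later, with Makai, Pach and Spencer \cite{EMPS}, he
considered distances that are only required to lie in a common short
interval. To keep the question meaningful, one assumes that the point set is
\emph{separated}: no two of its points are closer than $1$.

The answers come from extremal graph theory. Write $T(m+1,n)$ for the number
of edges of the complete $m$-partite graph on $n$ vertices whose classes
differ in size by at most one. Tur\'an's theorem \cite{T} says that an
$n$-vertex graph with more than $T(m+1,n)$ edges contains a clique on $m+1$
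vertices.

\begin{known}[\cite{EMPS}]
Let $d\ge2$ and let $n$ be large. In a separated set of $n$ points of
$\R^d$, at most $T(d+1,n)$ pairs have their distance in a given unit
interval.
\end{known}

Several intervals were first treated in the plane \cite{EMP93}. For two
intervals in $\R^d$, the answer involves the following quantity.

\begin{definition}
A \emph{two-distance set} is a set in which the distances between distinct
points take at most two values. The largest size of such a set in $\R^d$ is
denoted by $m(d)$. (It is finite, by Ramsey's theorem.)
\end{definition}

The purpose of this note is to give a new proof of the following result.

\begin{theorem}\label{main}
For every $d\ge2$ there are $c_d,n_d>0$ with the following property. If
$P\subset\R^d$ is a separated set of $n\ge n_d$ points and $t_1,t_2\ge1$,
then at most $T\bigl(m(d-1)+1,n\bigr)$ unordered pairs of points of $P$ have
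their distance in
\[
[t_1,t_1+c_dn^{1/d}]\cup[t_2,t_2+c_dn^{1/d}].
\]
For no $d$ and $n$ can this bound be lowered, even if the intervals are given
an arbitrarily small positive length.
\end{theorem}

For $d\ne4,5$, this is the main theorem of Erd\H{o}s, Makai and Pach
\cite[Theorem~1]{EMP}. For $d=4,5$, they proved the bound
$\frac{n^2}{2}\bigl(1-\frac1{m(d-1)}+\varepsilon\bigr)$ for intervals of
length $c_{d,\varepsilon}(\log n)^{1/d}$. That statement also follows from
Theorem~\ref{main}, because $\log n\le n$ and
\[
\frac{n^2}2\Bigl(1-\frac1m\Bigr)-O_m(1)\le T(m+1,n)\le
\frac{n^2}2\Bigl(1-\frac1m\Bigr).
\]
The exact bound for $d=4,5$ is due to Frankl and Kupavskii \cite{FK}. They
also settled the case of three intervals, and that of $k$ intervals for
$d\ge d(k)$.

The proof in \cite{EMP} uses a version of Theorem~A, Sch\"utte's theorem on
nearly equilateral sets, and known values of $m(d)$. It estimates an
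intersection of spherical shells with the help of algebraic topology, and it
needs separate arguments for $d=2,3$, for $d=4,5$ and for $d\ge6$. The proof
in \cite{FK} is designed for any number of intervals, and rests on a series of
lemmas about sets that are almost flat.

Our proof is a double count of the cliques that contain a fixed edge. Three
observations keep it short.
\begin{itemize}
\item Many such cliques can be produced from one clique by exchanging its
vertices one at a time (Lemma~\ref{joint}).
\item The geometry of shells reduces to one identity, \eqref{identity}, which
holds for all radii. Thus small values of $t_1,t_2$ need no separate
treatment (Lemma~\ref{few}).
\item The size of a clique is controlled by one limit and one Gram matrix, and
is then compared with a product of two simplices. No value of $m(d)$ is needed
(Lemma~\ref{three}).
\end{itemize}

Several ideas are borrowed. The statement of Lemma~\ref{joint} is a theorem of
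Erd\H{o}s \cite{E69}, sharpened by Bollob\'as and Nikiforov \cite{BN}, and our
proof begins with the usual deletion of vertices of small degree, as theirs
does. The use of compactness, and the splitting of a clique into clusters that
are nearly orthogonal to the long edges, come from \cite{EMP}. Our ``loose''
points are a variant of the points of flatness of \cite{FK}. As far as the
author recalls (that part of their paper has not been rechecked), Frankl and
Kupavskii also use Erd\H{o}s's theorem, followed by hypergraph
supersaturation, to find a clique that is flat at all but two of its vertices.
We claim no novelty for this plan, only for the short way of carrying it out.

In \S2 we give the constructions. The upper bound is proved in \S3, and \S4
contains some remarks.

\section{Constructions}

From now on, $d\ge2$ is fixed and $m:=m(d-1)$. The first construction is taken
from \cite{EMP}. It proves the last assertion of Theorem~\ref{main}.

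\begin{construction}
Let $n\ge1$ and $w>0$. Choose a two-distance set
$\{q_1,\dots,q_m\}\subset\R^{d-1}$, scaled so that its distances $t_1,t_2$ are
at least $\max(1,n^2/w)$. Split $n$ into parts $n_1,\dots,n_m$ that differ by
at most one, and put
\[
P:=\{(q_i,j):1\le i\le m,\ 1\le j\le n_i\}\subset\R^{d-1}\times\R .
\]
This set is separated. Exactly $T(m+1,n)$ of its pairs consist of points over
different $q_i$. For such a pair, the distance lies between $t$ and
$\sqrt{t^2+n^2}\le t+w$, where $t$ is $t_1$ or $t_2$.
\end{construction}

The second construction supplies all that we need to know about $m$.

\begin{construction}
The vertices and the centre of a regular simplex in $\R^{d-1}$ form a
two-distance set. So do the vertices of the product of two regular simplices
with unit edges, one in $\R^{\ell-1}$ and one in $\R^{d-\ell}$; here the
distances are $1$ and $\sqrt2$. Therefore
\begin{equation}\label{lower}
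m\ge d+1\qquad\text{and}\qquad m\ge\ell(d+1-\ell)\quad(1\le\ell\le d).
\end{equation}
\end{construction}

\section{Proof of Theorem \ref{main}}

We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the Euclidean norm and scalar
product. The letter $w>0$ stands for the common length of the two intervals. A
finite set $K\subset\R^d$ is \emph{admissible} if all distances between its
distinct points lie in $[t_1,t_1+w]\cup[t_2,t_2+w]$. In Lemmas~\ref{few}
and~\ref{three}, the numbers $t_1,t_2>0$ are arbitrary.

\begin{definition}
Let $0<\eta<1$. A point $p$ of an admissible set $K$ is \emph{loose} in $K$ if
there is a unit vector $v$ such that
\begin{equation}\label{loose}
w\le\eta\|q-p\|\quad\text{and}\quad|\ip{v}{q-p}|\le\eta\|q-p\|
\qquad\text{for all }q\in K\setminus\{p\}.
\end{equation}
Otherwise, $p$ is \emph{tight} in $K$.
\end{definition}

The proof has four steps. The first three are independent of each other.

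\medskip\noindent
\textbf{Step 1.} We find many cliques through one edge.

\begin{lemma}\label{joint}
There is $\gamma=\gamma(m)>0$ such that the following holds for large $n$.
Every $n$-vertex graph $G$ with more than $T(m+1,n)$ edges has an edge $ab$
for which at least $\gamma n^{m-1}$ sequences $(x_1,\dots,x_{m-1})$ make
$\{a,b,x_1,\dots,x_{m-1}\}$ a clique on $m+1$ vertices.
\end{lemma}

\begin{proof}
Put $\beta:=4/(4m-1)>1/m$. As long as the current graph, on $h$ vertices say,
has a vertex of degree less than $(1-\beta)h$, delete such a vertex. Its degree
is at most
\[
\lfloor(1-1/m)h\rfloor=T(m+1,h)-T(m+1,h-1),
\]
so the number of edges always stays above the Tur\'an number. Hence the final
graph $H$ contains a clique $K$ on $m+1$ vertices. Let $h$ now denote the order
of $H$. Counting the remaining and the deleted edges, we get
\[
\frac{n^2}2\Bigl(1-\frac1m\Bigr)-O_m(1)\le e(G)\le
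\binom h2+(1-\beta)\binom{n+1}2 .
\]
Since $\beta-1/m>1/(4m^2)$, this gives $h\ge n/(2m)$ for large $n$.

Take any clique of $H$ on $m+1$ vertices, and mark three of them. Each vertex
of $H$ is non-adjacent to at most $\beta h$ vertices, itself included. So at
most $(m-2)\beta h$ vertices fail to be adjacent to some unmarked vertex of the
clique, and at most $3\beta h/2$ fail to be adjacent to two or more marked
ones. This leaves at least
\[
h-(m-\tfrac12)\beta h=\frac h{4m-1}\ge\frac n{8m^2}
\]
vertices $x$. Each of them can be exchanged for a suitable marked vertex
(possibly $x$ itself), so that we again have a clique on $m+1$ vertices.

Starting from $K$, perform $m-1$ exchanges, bringing in $x_1,\dots,x_{m-1}$.
Each time, mark three vertices of $K$ that have not yet been exchanged. This
produces at least $(n/(8m^2))^{m-1}$ different sequences, and each of them
forms a clique on $m+1$ vertices with two vertices of $K$. One of the
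$\binom{m+1}2$ edges of $K$ therefore has the required property.
\end{proof}

\noindent
\textbf{Step 2.} A given set can be extended by a tight point in only a few
ways.

\begin{lemma}\label{few}
There is $C=C(d,\eta)$ such that the following holds. If $P\subset\R^d$ is
separated and $Q\subset\R^d$ has $m$ points, then there are at most $C(w+1)^d$
points $x\in P\setminus Q$ such that $Q\cup\{x\}$ is admissible and $x$ is
tight in it.
\end{lemma}

\begin{proof}
Partition the unit sphere into $N=N(d,\eta)$ cells of diameter at most $\eta$.
For such a point $x$ and each $q\in Q$, record one of the two intervals that
contains $\|x-q\|$, and the cell that contains $(x-q)/\|x-q\|$. This divides
the points into at most $(2N)^m$ classes. We claim that any two points $x,y$ of
the same class satisfy $\|x-y\|<3w/\eta$.

Suppose not, and put $v:=(x-y)/\|x-y\|$. For $q\in Q$, write $x-q=ru$ and
$y-q=r'u'$, where $r,r'>0$ and $u,u'$ are unit vectors. Then $|r-r'|\le w$ and
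$\|u-u'\|\le\eta$. From $3w/\eta\le\|x-y\|\le2r+w$ we obtain $w\le\eta r$.
Moreover,
\begin{equation}\label{identity}
\ip{x-y}{u+u'}=\ip{ru-r'u'}{u+u'}=(r-r')\bigl(1+\ip u{u'}\bigr).
\end{equation}
Thus $|\ip v{u+u'}|\le2w/\|x-y\|\le\eta$. As also $|\ip v{u-u'}|\le\eta$, we
get $|\ip vu|\le\eta$. So $x$ is loose in $Q\cup\{x\}$, a contradiction.

The open balls of radius $1/2$ around the points of a class are disjoint, and
by the claim they lie in a ball of radius $3w/\eta+1/2$. Comparing volumes, we
see that a class has at most $(6w/\eta+1)^d$ points. Hence
$C:=(2N)^m(6/\eta)^d$ will do.
\end{proof}

\noindent
\textbf{Step 3.} We show that tight points cannot be avoided.

\begin{lemma}\label{three}
There is $\eta=\eta(d)\in(0,1)$ such that, for all $t_1,t_2,w>0$, every
admissible set of $m+1$ points in $\R^d$ has at least three tight points.
\end{lemma}

\begin{proof}
Otherwise, there is a sequence of counterexamples $\{p_0,\dots,p_m\}$ with
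$\eta\to0$, in which $p_2,\dots,p_m$ are loose. Let $v_2,\dots,v_m$ be the
corresponding unit vectors in \eqref{loose}. (The numbers $t_1,t_2,w$ also vary
along the sequence, whose index we suppress.) Applying a similarity, and
rescaling $t_1,t_2,w$ accordingly, we may assume that the diameter is $1$ and
$p_2=0$. Then $w\le\eta\to0$, by \eqref{loose}.

Colour each pair $\{i,j\}$ by one of the two intervals that contains
$\|p_i-p_j\|$. Pass to a subsequence along which the colouring is constant and
all the $p_i$, $v_i$ and $(p_j-p_i)/\|p_j-p_i\|$ converge. Distances of the
same colour differ by at most $w$, so they have the same limit. Thus the limits
of the distances take at most two values, and one of these is $1$. By
\eqref{loose}, all the points $\lim p_i$ lie in the hyperplane orthogonal to
$\lim v_2$. By the definition of $m$, they cannot be $m+1$ distinct points.
Hence the distances of one colour tend to $0$, and those of the other colour
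tend to $1$.

Put two indices in the same \emph{cluster} if their points have the same limit.
The pairs inside clusters have one colour, and all other pairs have the other.
Let $\ell$ be the number of clusters. We claim that
\begin{equation}\label{cluster}
\text{the cluster $A$ of any index $i\ge2$ satisfies }|A|\le d+1-\ell .
\end{equation}
Let $B$ consist of one index from each of the other clusters, and put
$A':=A\setminus\{i\}$. For $j\in A'\cup B$, let
$u_j:=\lim\,(p_j-p_i)/\|p_j-p_i\|$. For distinct $j,k\in A'\cup B$, the law of
cosines gives
\[
\ip{u_j}{u_k}=\lim\frac{r^2+r'^2-s^2}{2rr'},
\]
where $r=\|p_j-p_i\|$, $r'=\|p_k-p_i\|$ and $s=\|p_j-p_k\|$. Recall that
$w\le\eta r$, since $p_i$ is loose.
\begin{itemize}
\item If $j,k\in A'$ or $j,k\in B$, then $r,r',s$ have the same colour. So
$r'/r\to1$ and $s/r\to1$, and the limit is $1/2$.
\item If $j\in A'$ and $k\in B$, then $r\to0$, $r'\to1$, $s\to1$ and
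$|r'-s|\le w\le\eta r$. The fraction has absolute value at most
$\bigl(r+\eta(r'+s)\bigr)/(2r')$, and the limit is $0$.
\end{itemize}
Consequently, for all real $\lambda_j$,
\[
2\Bigl\|\sum_{j\in A'\cup B}\lambda_ju_j\Bigr\|^2=
\sum_{j\in A'\cup B}\lambda_j^2+\Bigl(\sum_{j\in A'}\lambda_j\Bigr)^2
+\Bigl(\sum_{j\in B}\lambda_j\Bigr)^2 .
\]
So the vectors $u_j$ are linearly independent. By \eqref{loose}, they are
orthogonal to $\lim v_i$. Therefore $(|A|-1)+(\ell-1)\le d-1$, which is
\eqref{cluster}.

In particular, $\ell\le d$. If $\ell=d$, then by \eqref{cluster} each of
$2,\dots,m$ is a cluster by itself, and $0$ lies in a further cluster. Thus
$d=\ell\ge m$, contrary to \eqref{lower}. If $\ell<d$, then the bound in
\eqref{cluster} is at least $2$, so it also holds for clusters contained in
$\{0,1\}$. Thus $m+1\le\ell(d+1-\ell)$, again contrary to \eqref{lower}.
\end{proof}

\noindent
\textbf{Step 4.} We complete the proof of Theorem~\ref{main}. Take $\gamma$
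from Lemma~\ref{joint}, $\eta$ from Lemma~\ref{three}, and then $C$ from
Lemma~\ref{few}. All three depend only on $d$. Choose $c_d>0$ with
\[
mC(2c_d)^d<\gamma .
\]
Let $n_d$ be so large that, for $n\ge n_d$, Lemma~\ref{joint} applies and
$w:=c_dn^{1/d}\ge1$.

Join two points of $P$ if their distance lies in one of the two intervals, and
suppose that this graph has more than $T(m+1,n)$ edges. Consider the edge $ab$
and the sequences given by Lemma~\ref{joint}. Each set
$\{a,b,x_1,\dots,x_{m-1}\}$ is admissible. By Lemma~\ref{three}, it has a tight
point other than $a$ and $b$, say $x_i$. There are fewer than $m$ choices for
$i$, and at most $n^{m-2}$ choices for the remaining terms of the sequence.
Given these, Lemma~\ref{few} leaves at most $C(2w)^d$ choices for $x_i$. Hence
\[
\gamma n^{m-1}\le m\,n^{m-2}\,C(2w)^d=mC(2c_d)^d\,n^{m-1}<\gamma n^{m-1}.
\]
This contradiction proves the upper bound. Its sharpness was shown in
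Construction~1. \qed

\section{Concluding remarks}

\noindent\textbf{1.}
Only Lemma~\ref{three} depends on there being two intervals. For $k$ intervals,
and any $m\ge2$, Lemma~\ref{few} holds with $(kN)^m$ in place of $(2N)^m$.
Steps 1, 2 and 4 then give the bound $T(m+1,n)$ whenever, for some $\eta$ and
for all choices of the intervals, every admissible set of $m+1$ points has
three tight points.

\medskip\noindent\textbf{2.}
The length of the intervals has the largest possible order of magnitude. A cube
of the integer lattice contains $n$ points all of whose distances lie in
$[1,\sqrt d\,n^{1/d}]$. Our proof gives no explicit value of $c_d$, because
$\eta$ is obtained by compactness. All other constants are explicit in terms of
$d$, $m$ and $\eta$.

\end{document}
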